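# The fundamental theorem of Hom-Hopf modules for arbitrary twisting maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caenepeel and Goyvaerts proved the fundamental theorem of Hopf modules for Hom-Hopf algebras with bijective twisting maps. We remove the bijectivity assumption, both on the algebra and on its modules. Over a field, the nondegenerate Hopf modules are exactly the modules $N\otimes H^\circ$, where $N$ has bijective twisting maps and $H^\circ$ is an explicit subquotient of $H$. Over any commutative ring, we characterize the Hom-bialgebras for which $M^{co}\otimes H\to M$ is always bijective up to torsion, or up to bounded torsion. We also show that twisted Doi–Hopf modules modulo torsion are equivalent to equivariant classical ones. All results hold in the BiHom setting.

## 1. Introduction

### Known results

The theorem of Larson and Sweedler [LS] says that every Hopf module over a Hopf algebra $H$ is isomorphic to $M^{co}\otimes H$. Caenepeel and Goyvaerts [CG, Theorem 4.1] proved the Hom version over a commutative ring $k$. For a monoidal Hom-Hopf algebra, $-\otimes H$ is an equivalence from $k$-modules with an automorphism to Hom-Hopf modules. They also showed that monoidal Hom-structures can be untwisted to classical ones.

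The strongest later versions that I know are these.

* Chen and Zhang [CZ] and Guo, Zhang and Wang [GZW] proved Hopf–Galois and affineness theorems for relative Hom-Hopf modules.
* Yan and Liu [YL] treat BiHom-Hopf algebras, which have four twisting maps, and extend the equivalence to two-sided two-cosided Hopf modules.
* Jin [J] obtains an equivalence for relative BiHom-Hopf modules in the presence of a Haar integral.

All of them assume that every twisting map, on the algebra and on the modules, is bijective. This excludes twists of Hopf algebras by non-invertible endomorphisms. It also excludes the enveloping algebras of general multiplicative Hom-Lie algebras, which are Hom-Hopf algebras in the weak sense of Laurent-Gengoux, Makhlouf and Teles [LMT]. Böhm and Vercruysse [BV] give a categorical framework for non-invertible twisting maps and stress that the classical results no longer transfer directly. I know of no earlier fundamental theorem in that generality.

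### What is new

Let $(H,t)$ be a Hom-Hopf algebra over a field, with $t$ arbitrary. Call a Hom-Hopf module *nondegenerate* if its twisting map vanishes on no nonzero subobject and on no nonzero quotient. We prove that coinvariants give an equivalence from nondegenerate Hopf modules to vector spaces with an automorphism, and that
$$M\cong M^{co}\otimes H^\circ .$$
When $t$ is bijective on $H$, nondegeneracy means that the twisting map of $M$ is bijective, and $H^\circ=H$. In general $H^\circ$ is neither $H$ nor its localization $H[t^{-1}]$. For the twist of an ordinary Hopf algebra $B$ by $t$, it is isomorphic to $t^2B$.

This is Theorem A. Theorem B treats all Hopf modules and gives necessary and sufficient conditions. Theorem C extends the untwisting principle of [CG]. Section 9 shows that the restrictions in Theorems A and B cannot be dropped.

Besides untwisting, we use two existing ideas. Discarding the elements killed by a power of the twisting map appears in [LMT]. Inducing and then dividing by a torsion radical is used in [J], for a different torsion theory. The new difficulty is that the twisting maps are not morphisms of Hopf modules, so their kernels and images need not be subobjects. Moreover, the usual induction functor involves their inverses. Lemmas 4.1 and 6.1 overcome these problems.

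## 2. Definitions and statements

Let $k$ be a commutative ring. Fix a commutative monoid $\Lambda$ and elements $\alpha,\beta,\gamma,\delta,\theta\in\Lambda$ such that $\alpha\beta\gamma\delta$ divides a power of $\theta$.

A *$\Lambda$-space* is a $k$-module with a linear action of $\Lambda$. The action is diagonal on tensor products and trivial on $k$. **All structure maps and morphisms are $\Lambda$-equivariant, and all subobjects are $\Lambda$-stable.** A $\Lambda$-space is *regular* if $\theta$ acts bijectively, and $\mathrm{Reg}$ denotes the category of regular $\Lambda$-spaces. An element is *torsion* if a power of $\theta$ kills it.

With Sweedler notation, the axioms are as follows.

* *Algebra:* $\alpha(a)(bc)=(ab)\beta(c)$, $\ a1=\alpha a$, $\ 1a=\beta a$.
* *Module:* $\alpha(m)(ab)=(ma)\beta(b)$, $\ m1=\alpha m$.
* *Coalgebra:* $\Delta(c_1)\otimes\delta c_2=\gamma c_1\otimes\Delta(c_2)$, $\ c_1\varepsilon(c_2)=\gamma c$, $\ \varepsilon(c_1)c_2=\delta c$.
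* *Comodule:* $\rho(m_0)\otimes\delta m_1=\gamma m_0\otimes\Delta(m_1)$, $\ m_0\varepsilon(m_1)=\gamma m$.

A *twisted bialgebra* $H$ is an algebra and a coalgebra in this sense, with $\Delta$ and $\varepsilon$ multiplicative and unital. A *Hopf module* is a module and comodule with $\rho(mh)=m_0h_1\otimes m_1h_2$. Write $\mathcal H$ for the category of Hopf modules, and put
$$M^{co}=\{m:\rho(m)=\gamma m\otimes1\}.$$

This covers the following settings.

| Setting | $\Lambda$ | Distinguished elements |
|---|---|---|
| Monoidal Hom [CG] | $\{t^n:n\in\mathbb Z\}$ | $\alpha=\beta=\theta=t$, $\gamma=\delta=t^{-1}$ |
| Hom, one map | $\{t^n:n\ge0\}$ | all equal to $t$ |
| Hom, two maps [LMT] | $\mathbb N^2$ | generators $\alpha=\beta$ and $\gamma=\delta$; $\theta=\alpha\gamma$ |
| BiHom [GMMP] | $\mathbb N^4$ | generators $\alpha,\beta,\gamma,\delta$; $\theta=\alpha\beta\gamma\delta$ |

More generally, a *Doi datum* $(H,A,C)$ consists of $H$ together with:

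* an algebra and $H$-comodule $A$ whose coaction is multiplicative and unital;
* a coalgebra and $H$-module $C$ with $\Delta(ch)=c_1h_1\otimes c_2h_2$ and $\varepsilon(ch)=\varepsilon(c)\varepsilon(h)$.

A *Doi–Hopf module* is an $A$-module and $C$-comodule with
$$\rho(ma)=m_0a_0\otimes m_1a_1. \tag{1}$$
Hopf modules are the case $A=C=H$.

For a $\Lambda$-space $N$ and a Hopf module $M$, the formulas
$$(n\otimes m)h=\alpha n\otimes mh,\qquad \rho(n\otimes m)=\gamma n\otimes m_0\otimes m_1 \tag{2}$$
make $N\otimes M$ a Hopf module.

### Antipode conditions

The direct limit $K=\varinjlim(H\xrightarrow{\theta}H\xrightarrow{\theta}\cdots)$ untwists to an ordinary bialgebra (Section 3).

* $H$ is *stably Hopf* if $K$ is a Hopf algebra.
* $H$ has a *bounded antipode* if there are $n\geq 0$ and linear maps $f,u:H\to H$, not assumed equivariant, such that
$$f(h_1)\,\theta^n(h_2)=\varepsilon(h)1=\theta^n(h_1)\,u(h_2)\qquad(h\in H).$$

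An antipode in the usual Hom or BiHom sense gives a bounded antipode. A bounded antipode makes $H$ stably Hopf, and so does a weak antipode in the sense of [LMT]. See Lemma 3.2.

### The core

Suppose that $k$ is a field. For a $\Lambda$-stable subspace $X$ of a Doi–Hopf module, let $\langle X\rangle$ be the submodule it generates. It is spanned by the products $(\cdots((xa^1)a^2)\cdots)a^r$ with $r\ge0$. Hence $\theta\langle X\rangle\subseteq\langle\theta X\rangle$, and $\langle X\rangle$ is torsion if $X$ is. If $X$ is a subcomodule, then $\theta X$ is a subcomodule by equivariance, and $\langle X\rangle$ is a subobject by (1).

Let $D=\langle k1\rangle\subseteq H$. Let $D_0$ be the sum of all subcomodules of $D$ contained in $\ker\varepsilon$. Since $\langle D_0\rangle$ is again such a subcomodule, $D_0$ is a subobject. The *core* of $H$ is the Hopf module
$$H^\circ=D/D_0 .$$
A Hopf module is *nondegenerate* if $\theta$ kills no nonzero subobject and no nonzero quotient.

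### Results

**Theorem A.** *Let $k$ be a field and let $H$ have a bounded antipode. Then $N\mapsto N\otimes H^\circ$ and $M\mapsto M^{co}$ are inverse equivalences between $\mathrm{Reg}$ and the category of nondegenerate Hopf modules.*

*If $H$ is only stably Hopf, the same holds for the category of nondegenerate $M$ with $M=\langle\theta M^{co}\rangle$.*

If $\theta$ is bijective on $H$, then $\ker\theta_M$ and $\theta M$ are subobjects of $M$, so nondegenerate means regular. In that case $H^\circ=H$, by (7) below.

Let $\Sigma$ be the class of morphisms in $\mathcal H$ whose kernel and cokernel, as $\Lambda$-spaces, are torsion. Define
$$\varphi_M:M^{co}\otimes H\to M,\qquad n\otimes h\mapsto nh .$$

**Theorem B.** *Let $k$ be any commutative ring and $H$ any twisted bialgebra. The following are equivalent:*

1. *$H$ is stably Hopf.*
2. *For every Hopf module $M$, the kernel and cokernel of $\varphi_M$ are torsion.*
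3. *The functor $-\otimes H:\mathrm{Reg}\to\mathcal H[\Sigma^{-1}]$ is an equivalence.*

*The following are also equivalent:*

4. *$H$ has a bounded antipode.*
5. *A single power of $\theta$ kills the kernel and cokernel of $\varphi_M$ for all $M$.*

In the first row of the table, $\Sigma$ consists of the isomorphisms, and the implication 1⇒3 is the theorem of [CG]. Their functor is isomorphic to ours by $n\otimes h\mapsto n\otimes th$. Conditions 1–3 also hold for the enveloping algebra [LMT] of every multiplicative Hom-Lie algebra.

**Theorem C.** *Let $k$ be a field and $(H,A,C)$ any Doi datum. Inverting $\theta$ and untwisting gives an equivalence between:*

* *the Serre quotient of the category of Doi–Hopf modules by the torsion ones;*
* *the category $\mathcal D^\sharp$ of ordinary Doi–Hopf modules over the localized, untwisted datum, equipped with a regular $\Lambda$-action for which the structure maps are equivariant.*

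*No antipode is needed.*

## 3. Inverting the twisting maps

### Two localizations

For a $\Lambda$-space $X$, let $LX=X[\theta^{-1}]$ be the direct limit along $\theta$, with canonical map $\iota:X\to LX$. The functor $L$ is exact and takes values in $\mathrm{Reg}$, and $\ker\iota$ is the torsion of $X$. Since the diagonal is cofinal in $\mathbb N^2$, we have $L(X\otimes Y)=LX\otimes LY$.

To obtain uniform bounds we also use the following category $\mathcal I$. Its objects are the $\Lambda$-spaces. Its morphisms are fractions $\theta^{-n}f$ with $f$ equivariant, where $\theta^{-n}f=\theta^{-m}g$ if $\theta^{r+m}f=\theta^{r+n}g$ for some $r$. It is symmetric monoidal, with
$$(\theta^{-n}f)\otimes(\theta^{-m}g)=\theta^{-n-m}(\theta^mf\otimes\theta^ng).$$
Let $I$ be the canonical functor to $\mathcal I$. The functor $L$ factors monoidally through $I$.

**Lemma 3.1.** *The functor $I$ preserves kernels. An equivariant map $f$ becomes invertible in $\mathcal I$ if and only if a power of $\theta$ kills its kernel and cokernel.*

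*Proof.* If $f\circ\theta^{-n}g=0$ in $\mathcal I$, then some $\theta^rg$ has image in $\ker f$. The resulting factorization is unique because injective maps remain monic.

If $f$ is invertible in $\mathcal I$, then $fg=\theta^r$ and $gf=\theta^r$ for some $g$ and $r$. So $\theta^r$ kills the kernel and cokernel. Conversely, suppose that $\theta^r$ kills both. Define $g(y)=\theta^rx$, where $f(x)=\theta^ry$. This is well defined and equivariant, and both composites of $f$ and $g$ equal $\theta^{2r}$. ∎

### Untwisting

Let $Q$ be $L$ or $I$. In its target category, $\alpha,\beta,\gamma,\delta$ are monoidal natural automorphisms of the identity functor. Formulas with elements in $\mathcal I$ abbreviate equalities between composites of morphisms.

Following [CG] and [GMMP], untwist all products, actions, coproducts and coactions by
$$x\bullet y=\alpha^{-1}(x)\,\beta^{-1}(y),\qquad \Delta^\sharp=(\gamma^{-1}\otimes\delta^{-1})\Delta,\qquad \rho^\sharp=(\gamma^{-1}\otimes\delta^{-1})\rho .$$
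We write $x'\otimes x''$ for the value of $\Delta^\sharp$ or $\rho^\sharp$.

The two sides of twisted associativity are the two bracketings of $\alpha^2a\bullet\alpha\beta b\bullet\beta^2c$. So $\bullet$ is associative, and it is clearly unital. The coalgebra axioms follow dually. Applying $\gamma^{-1}\otimes\delta^{-1}$ to (1), with $\alpha^{-1}m$ and $\beta^{-1}a$ in place of $m$ and $a$, gives
$$\rho^\sharp(m\bullet a)=m'\bullet a'\otimes m''\bullet a''.$$
The other compatibilities are treated in the same way.

Thus $QH$ is an ordinary bimonoid, and $Q$ sends Doi–Hopf modules to ordinary ones. In particular $K=LH$ is a bialgebra. After untwisting, the structure (2) involves only the second factor. Since $Q$ preserves kernels,
$$Q(M^{co})\ \text{ is the equalizer of }\rho^\sharp\text{ and }m\mapsto m\otimes1\text{ on }QM. \tag{3}$$

### Antipodes

**Lemma 3.2.**

(a) *$H$ has a bounded antipode if and only if $IH$ is a Hopf monoid in $\mathcal I$. In that case $H$ is stably Hopf.*

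(b) *Let $S:H\to H$ be linear, and let $\sigma,\tau$ be possibly empty products of $\alpha,\beta,\gamma,\delta$. Suppose that for every $h$ the elements*
$$\sigma(Sh_1)\,\tau(h_2)-\varepsilon(h)1,\qquad \sigma(h_1)\,\tau(Sh_2)-\varepsilon(h)1$$
*are torsion. Then $H$ is stably Hopf. If they always vanish, then $H$ has a bounded antipode.*

*Proof.* Let $R$ be $H$ or $LH$, with its twisted product. For linear maps $H\to R$ put $(f*g)(h)=f(h_1)g(h_2)$ and $e(h)=\varepsilon(h)1$. The axioms give
$$(\alpha f\gamma)*(g*u)=(f*g)*(\beta u\delta),\qquad f*e=\alpha f\gamma,\qquad e*f=\beta f\delta.$$
Consequently
$$f*g=e=g*u\quad\Longrightarrow\quad\alpha^2f\gamma^2=\beta^2u\delta^2. \tag{4}$$

Suppose that $f*g=e=g*u$ with $g$ equivariant, and let $s$ be the common value in (4). For $\lambda\in\Lambda$, both $\lambda f$ and $f\lambda$ are left inverses of $\lambda g$, and $\lambda u$ is a right inverse. By (4), $\lambda s=s\lambda$. So $s$ is equivariant, and
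$$s*(\alpha^2\gamma^2g)=e=(\beta^2\delta^2g)*s. \tag{5}$$

Take $(R,g,Q)=(H,\theta^n,I)$ or $(LH,\iota,L)$. After applying $Q$, the first equation in (5) reads
$$\alpha\gamma s(h')\bullet\lambda h''=\varepsilon(h)1,$$
where $\lambda\in\Lambda$ acts invertibly. Applying $\lambda^{-1}$ gives a left inverse of the identity for the untwisted convolution. The second equation gives a right inverse. So $QH$ is Hopf whenever $g$ has a left and a right $*$-inverse.

This proves the forward implication in (a). Conversely, an antipode $S$ of $IH$ satisfies
$$\big(\theta^n\beta\delta(\alpha\gamma)^{-1}S\big)*\theta^n=e$$
in $\mathcal I$. For large $n$ the first factor is represented by an actual map, and after increasing $n$ the equality holds between actual maps. The right inverse is found in the same way. Finally, $K$ is Hopf when $IH$ is, because $L$ factors through $I$.

In (b), $\tau^{-1}\sigma\iota S$ is a left $*$-inverse of $\iota$ and $\sigma^{-1}\tau\iota S$ is a right one. So $K$ is Hopf. If the displayed elements vanish, choose $\kappa,\kappa'\in\Lambda$ with $\kappa\tau=\kappa'\sigma=\theta^n$, and take $f=\kappa\sigma S$ and $u=\kappa'\tau S$. ∎

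## 4. Free modules

Let $(H,A,C)$ be a Doi datum and $X$ a $\Lambda$-space. Let $A$ act on $\bigoplus_{r\ge0}X\otimes A^{\otimes r}$ by concatenation. Divide by the smallest $k$-submodule that is stable under $\Lambda$ and $A$ and imposes the two module axioms. This gives an $A$-module $P(X)$ and a map $j:X\to P(X)$.

Every equivariant map from $X$ to an $A$-module extends uniquely to an $A$-linear map on $P(X)$. Also, $P(X)$ is spanned by iterated products starting in $j(X)$.

**Lemma 4.1.**

(a) *For $Q=L$ or $I$, the map $QX\otimes QA\to QP(X)$, $x\otimes a\mapsto j(x)\bullet a$, is invertible.*

(b) *If $X$ is a $C$-comodule, then $P(X)$ is a Doi–Hopf module with $j$ colinear. Every colinear map from $X$ to a Doi–Hopf module extends uniquely to a morphism on $P(X)$.*

*Proof.* (a) Make $X\otimes A$ an $A$-module by $(x\otimes a)b=\alpha x\otimes ab$. Let $\pi:P(X)\to X\otimes A$ extend $x\mapsto x\otimes1$, and put $\kappa(x\otimes a)=j(\beta x)\,\alpha(a)$. Then $\pi\kappa=\alpha\beta$ and $\kappa\pi j=\alpha\beta j$. Moreover,
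$$\kappa\big((x\otimes a)b\big)=\alpha\big(j(\beta x)\big)\big(\alpha(a)\alpha(b)\big)=\kappa(x\otimes a)\,\alpha\beta(b).$$
Induction on the length of a product gives $\kappa\pi=\alpha\beta$. Hence $Q\pi$ is invertible. Its inverse is $(\alpha\beta)^{-1}Q\kappa$, which is the stated map.

(b) For any $A$-module $M$, the rule $(m\otimes c)a=ma_0\otimes ca_1$ makes $M\otimes C$ an $A$-module. Indeed, $(m\otimes c)1=\alpha(m\otimes c)$, and
$$\alpha(m)(a_0b_0)\otimes\alpha(c)(a_1b_1)=(ma_0)\beta(b_0)\otimes(ca_1)\beta(b_1).$$
Let $\rho:P(X)\to P(X)\otimes C$ be the $A$-linear extension of $(j\otimes\mathrm{id})\rho_X$. Then (1) holds.

The comodule axioms hold on $j(X)$. If they hold for $m$, they hold for $ma$, because
$$\begin{aligned}\rho(m_0a_0)\otimes\delta(m_1a_1)&=m_{00}a_{00}\otimes m_{01}a_{01}\otimes\delta(m_1)\delta(a_1)\\&=\gamma(m_0)\gamma(a_0)\otimes m_{11}a_{11}\otimes m_{12}a_{12}\\&=\gamma(m_0a_0)\otimes\Delta(m_1a_1),\end{aligned}$$
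and $m_0a_0\,\varepsilon(m_1a_1)=\gamma(ma)$. So they hold on $P(X)$.

Finally, let $f:P(X)\to M$ extend a colinear map. Then $\rho f$ and $(f\otimes\mathrm{id})\rho$ are $A$-linear and agree on $j(X)$. So they are equal. ∎

Under (a), the structure of $QP(X)=QX\otimes QA$ is
$$(x\otimes a)\bullet b=x\otimes a\bullet b,\qquad\rho^\sharp(x\otimes a)=x'\otimes a'\otimes x''\bullet a''. \tag{6}$$

## 5. Proof of Theorem B

We use two classical facts about a bimonoid $B$ in a symmetric monoidal category; compare [LS] and [BD]. We recall the arguments to show that no flatness is needed.

**(F1)** *Let $B$ be Hopf, $V$ a Hopf module, and $i:N\to V$ the equalizer of the coaction and $v\mapsto v\otimes1$. Then the action map $N\otimes B\to V$ is invertible.*

The map $E(v)=v'\bullet S(v'')$ satisfies the usual identities
$$\rho^\sharp E(v)=E(v)\otimes1,\qquad Ei=i,\qquad E(v\bullet b)=\varepsilon(b)E(v),\qquad E(v')\bullet v''=v.$$
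So $E=iq$ for a morphism $q:V\to N$, and $v\mapsto q(v')\otimes v''$ is the inverse.

**(F2)** *If $B\otimes B$, with the structure (6), is isomorphic to a Hopf module $N\otimes B$ with structure on the second factor, then $B$ is Hopf.*

For any $X$, the map $\mathrm{id}\otimes\varepsilon:X\otimes B\to X$ is the coequalizer of the right action of $B$ and the action through $\varepsilon$. So an isomorphism $f:N\otimes B\to B\otimes B$ induces an isomorphism $\bar f:N\to B$. Colinearity gives $\mathrm{can}\circ f=\bar f\otimes\mathrm{id}$, where $\mathrm{can}(x\otimes y)=x'\otimes x''\bullet y$. Thus $\mathrm{can}$ is invertible. This is the standard criterion for $B$ to be Hopf, with $S(x)=(\varepsilon\otimes\mathrm{id})\,\mathrm{can}^{-1}(x\otimes1)$.

An antipode of $K$ commutes with all bialgebra endomorphisms. So $H$ is stably Hopf exactly when $K$ is a Hopf monoid in $\mathrm{Reg}$.

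**1⇔2 and 4⇔5.** For $Q=L$ or $I$, consider the morphism of ordinary Hopf modules
$$c_M:Q(M^{co})\otimes QH\to QM,\qquad n\otimes h\mapsto n\bullet h .$$
We have $Q\varphi_M=c_M\circ(\alpha\otimes\beta)$. If $QH$ is Hopf, then every $c_M$ is invertible, by (3) and (F1). Conversely, if $c_M$ is invertible for $M=P(H)$, then $QH$ is Hopf, by (6) and (F2).

For $Q=L$ this is 1⇔2. For $Q=I$, Lemmas 3.1 and 3.2 show that 4 holds if and only if, for each $M$, some power of $\theta$ kills the kernel and cokernel of $\varphi_M$. That power can be chosen independently of $M$. Otherwise, since $\varphi$ commutes with direct sums, a direct sum of modules needing larger and larger powers would admit none.

**2⇒3.** Take $Q=L$ and put $GM=L(M^{co})=(LM)^{co}$. The functor $G$ inverts $\Sigma$. For regular $N$ we have, naturally,
$$G(N\otimes H)=(N\otimes K)^{co}\cong N.$$
Regard $M^{co}$ as a comodule by $n\mapsto\gamma n\otimes1$. Lemma 4.1(b) gives natural morphisms
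$$M\longleftarrow P(M^{co})\longrightarrow GM\otimes H,$$
extending the inclusion and $n\mapsto\iota n\otimes1$. By Lemma 4.1(a), $L$ turns the first into $c_M$ and the second into the identity of $GM\otimes K$. So both lie in $\Sigma$, and $G$ induces a quasi-inverse of $-\otimes H$.

**3⇒1.** By 3, $P(H)\cong N\otimes H$ in $\mathcal H[\Sigma^{-1}]$ for some regular $N$. Apply $L$, which inverts $\Sigma$, and use (6) and (F2). ∎

## 6. Constructing subcomodules

From now on $k$ is a field. The next lemma replaces the local finiteness of ordinary comodules.

**Lemma 6.1.** *Let $M$ be a $C$-comodule, $U\subseteq M$ a $\Lambda$-stable subspace, and $Y=\rho^{-1}(U\otimes C)$. Then $\gamma\delta Y$ is a subcomodule contained in $U$.*

*Proof.* The space $Y$ is $\Lambda$-stable. Let $y\in Y$. Then $\gamma y=y_0\varepsilon(y_1)\in U$, so $\gamma\delta Y\subseteq U$. Next,
$$\rho(y_0)\otimes\delta y_1=\gamma y_0\otimes\Delta(y_1)\in U\otimes C\otimes C .$$
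Since $-\otimes C$ is exact, $y_0\otimes\delta y_1\in Y\otimes C$. Hence
$$\rho(\gamma\delta y)=(\gamma\delta\otimes\gamma)(y_0\otimes\delta y_1)\in\gamma\delta Y\otimes C.\qquad∎$$

**Lemma 6.2.** *Every nonzero torsion Doi–Hopf module $T$ has a nonzero subobject killed by $\theta$.*

*Proof.* We first find a nonzero subcomodule $X$ killed by a power of $\theta$. If $\gamma\delta T=0$, take $X=T$. Otherwise choose $m$ with $\gamma\delta m\ne0$. For large $n$ we have $\rho(m)\in\ker\theta^n\otimes C$. Lemma 6.1 then gives a subcomodule $X\subseteq\ker\theta^n$ containing $\gamma\delta m$.

Take $i$ maximal with $\theta^iX\neq0$. Then $\langle\theta^iX\rangle$ is the required subobject. ∎

The largest quotient of $M$ killed by $\theta$ is $M/\langle\theta M\rangle$. Therefore *$M$ is nondegenerate if and only if it has no nonzero torsion subobject and $M=\langle\theta M\rangle$.*

If $M$ is nondegenerate, then $\iota$ is injective on $M^{co}$. Indeed, the torsion of $M^{co}$ is a subcomodule, and it generates a torsion subobject.

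## 7. Proof of Theorem A

We have $1h=\beta h$ for all $h$, and $\delta h=\varepsilon(h_1)h_2=0$ for $h\in D_0$. Thus
$$\beta H\subseteq D,\qquad\delta D_0=0,\qquad LH^\circ=K. \tag{7}$$

**Step 1. For regular $N$, the module $N\otimes H^\circ$ is nondegenerate.**

Since $\alpha$ is bijective on $N$, (2) shows that $N\otimes H^\circ$ is generated by $N\otimes1=\theta(N\otimes1)$. It remains to exclude torsion subobjects.

The counit descends to $H^\circ$. Define equivariant maps $e_r:H^\circ\to H^{\otimes r}$ by
$$e_0=\varepsilon,\qquad e_{r+1}=(e_r\otimes\mathrm{id})\rho.$$
Over a field, tensoring commutes with intersections of subspaces. So $\bigcap_r\ker e_r$ is a subcomodule contained in $\ker\varepsilon$. It is zero by the definition of $D_0$.

Let $T\subseteq N\otimes H^\circ$ be a torsion subobject. The equivariant map $\mathrm{id}\otimes\varepsilon$ kills $T$, because $N$ has no torsion. Coacting $r$ times and then applying $\mathrm{id}\otimes\varepsilon$ shows that $\gamma^r\otimes e_r$ kills $T$. Since $\gamma$ is bijective on $N$,
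$$T\subseteq\bigcap_r\,(N\otimes\ker e_r)=0 .$$

**Step 2. For regular $N$, $(N\otimes H^\circ)^{co}=N\otimes1\cong N$.**

The coinvariants contain $N\otimes1$. By Step 1, the last paragraph of Section 6, and (7), they embed in $(N\otimes K)^{co}=N\otimes1$.

**Step 3. If $H$ has a bounded antipode and $M$ is nondegenerate, then $M=\langle\theta M^{co}\rangle$.**

From $M=\langle\theta M\rangle$ we get $M=\langle\theta^nM\rangle$ for all $n$, by induction. Theorem B gives $r$ with $\theta^rM\subseteq\langle M^{co}\rangle$. Hence $M=\langle\theta^{r+1}M\rangle\subseteq\langle\theta M^{co}\rangle$.

For the remaining steps, assume only that $H$ is stably Hopf and that $M$ is nondegenerate with $M=\langle\theta N\rangle$, where $N=M^{co}$.

**Step 4. $N$ is regular.**

We know that $\iota:N\to LN$ is injective, so $\theta$ is injective on $N$. By Theorem B, $c_M:LN\otimes K\to LM$ is invertible. Put
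$$p=(\mathrm{id}\otimes\varepsilon)\,c_M^{-1}\,\iota:M\to LN .$$
This map is equivariant, agrees with $\iota$ on $N$, and satisfies $p(mh)=\varepsilon(h)\,\alpha p(m)$. Since $M=\langle\theta N\rangle$, it follows that $p(M)\subseteq\iota(\theta N)$. In particular $\iota N\subseteq\iota(\theta N)$, so $N=\theta N$.

**Step 5. $M\cong N\otimes H^\circ$.**

Consider the morphisms
$$M\longleftarrow P(N)\longrightarrow N\otimes H^\circ$$
extending $n\mapsto n$ and $n\mapsto n\otimes1$. Both are surjective. By Lemma 4.1(a) and (7), $L$ turns them into $c_M$ and the identity of $N\otimes K$. So both kernels are torsion.

Neither target has a nonzero torsion subobject. Hence each kernel maps to zero in the other target, and the kernels coincide. We obtain an isomorphism $N\otimes H^\circ\to M$ with $n\otimes1\mapsto n$. It is natural in $M$ because $N\otimes1$ generates. Together with Steps 1–3, this proves both parts of the theorem. ∎

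**Corollary 7.1.** *Let $H$ have a bounded antipode. The simple Hopf modules on which $\theta\ne0$ are exactly the modules $N\otimes H^\circ$ with $N$ a simple $\Lambda$-space on which $\theta\neq0$. In the one-map setting over an algebraically closed field, they are parametrized by $k^\times$, and all have dimension $\dim H^\circ$.*

*Proof.* A simple Hopf module with $\theta\ne0$ is nondegenerate, so it has the form $N\otimes H^\circ$. Every $\Lambda$-subspace of $N$ gives a subobject, so $N$ is simple.

Conversely, a simple $N$ with $\theta\ne0$ is regular. A nonzero subobject $T$ of $N\otimes H^\circ$ is not torsion, so $T^{co}\ne0$ by Theorem B. By Step 2 and simplicity, $T^{co}=N\otimes1$, which generates the whole module. ∎

## 8. Proof of Theorem C

Subobjects of localized objects are understood to be regular.

**Subobjects lift.** Let $M$ be a $C$-comodule and $W\subseteq LM$ a subcomodule. Put $U=\iota^{-1}W$, so that $LU=W$. Let
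$$Y=\ker\big(M\xrightarrow{\rho}(M/U)\otimes C\big).$$
Since $L$ is exact and monoidal, $LY$ is the kernel of $LM\to(LM/W)\otimes LC$, which contains $W$. By Lemma 6.1, $X=\gamma\delta Y$ is a subcomodule contained in $U$. Then
$$W=\gamma\delta W\subseteq LX\subseteq LU=W,$$
so $LX=W$.

If $M$ is a Doi–Hopf module and $W$ is a subobject in $\mathcal D^\sharp$, then $\langle X\rangle$ is the image of $P(X)\to M$. Lemma 4.1 gives $L\langle X\rangle=W\bullet LA=W$.

**Objects lift.** Let $V\in\mathcal D^\sharp$. Give $V\otimes C$ the coaction $v\otimes c\mapsto\gamma v\otimes c_1\otimes c_2$. Its untwisted localization is the cofree comodule $V\otimes LC$, in which $V$ embeds by its coaction. By the previous step, $V\cong LX$ as a comodule, for some $C$-comodule $X$.

By (6), the action map $LP(X)\cong V\otimes LA\to V$ is a surjective morphism in $\mathcal D^\sharp$. Its kernel is $LR$ for some subobject $R\subseteq P(X)$. Thus $V\cong L(P(X)/R)$.

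**Morphisms lift uniquely.** The functor $L$ is exact and kills exactly the torsion objects. So it induces a faithful exact functor on the Serre quotient [G, Chapter III].

Let $f:LM\to LM'$ be a morphism. Its graph is $LR$ for some subobject $R\subseteq M\oplus M'$. The projection $p_1:R\to M$ has torsion kernel and cokernel, so it is invertible in the quotient. Then $p_2p_1^{-1}$ maps to $f$. The induced functor is therefore full, faithful and essentially surjective. ∎

Theorem C transfers classical results to non-invertible twisting maps. For example, take $C=H$ and $B=L(A^{co})=(LA)^{co}$. Suppose that $K$ has a bijective antipode and that $LA$ is a $K$-Galois extension of $B$, faithfully flat as a left $B$-module. Schneider's theorem [S, Theorem I] says that $-\otimes_BLA$ and coinvariants are inverse equivalences. Their unit and counit are equivariant. Hence $M\mapsto L(M^{co})$ is an equivalence from relative Hopf modules modulo torsion to regular equivariant $B$-modules. This extends the corresponding equivalence of [CZ].

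## 9. Examples

**9.1. The core differs from both $H$ and $K$.** In the one-map setting, let $B$ be an ordinary Hopf algebra with a bialgebra endomorphism $t$. Let $H$ be its Yau twist, with product $t\circ m$ and coproduct $\Delta\circ t$. The antipode of $B$ is an antipode of $H$.

Here $D=tB$. The twisted coproduct and the counit vanish on $\ker t$, so (7) gives $D_0=tB\cap\ker t$. Thus, as $\Lambda$-spaces,
$$H^\circ=tB/(tB\cap\ker t)\cong t^2B .$$

For $B=k[\mathbb Z/8]$ with $t$ induced by doubling, $H$, $H^\circ$ and $K$ have dimensions $8$, $2$ and $1$.

For $B=k[\mathbb Z]$ with doubling, $t$ is not surjective on $H^\circ$. Regular Hopf modules are nondegenerate, so by Theorem A no nonzero Hopf module has a bijective twisting map. Thus one cannot drop bijectivity on $H$ while keeping it on the modules.

**9.2. Both halves of nondegeneracy are needed.** In the one-map setting, let $H$ be an ordinary Hopf algebra of dimension greater than one, with $t=\mathrm{id}$. Let $t$ act on $k[z^{\pm1}]$ by multiplication by $z$, and put $V=k[z^{\pm1}]\otimes H$. All structure maps raise the $z$-degree. So
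$$V_U=(1\otimes U)\oplus(zk[z]\otimes H)$$
is a subobject for every subspace $U\subseteq H$.

* On $M=V_{k1}$ the map $t$ is injective, and $\dim M/MH=1$. For $N\otimes H$ the corresponding quotient is $(N/tN)\otimes H$.
* On $M=V/V_{\ker\varepsilon}$ the map $t$ is surjective, and $\dim\ker\rho=1$. For $N\otimes H$ this kernel is $(\ker t)\otimes H$.

So neither module is isomorphic to $N\otimes H$ for any $\Lambda$-space $N$. In particular, the localization in Theorem B cannot be omitted.

In the last two examples, $\Lambda=\{t^n:n\geq0\}$, $\alpha=\beta=\theta=t$ and $\gamma=\delta=1$. For an additive monoid $\Gamma$ with an endomorphism $t$, let $H=k\Gamma$, with $[g][h]=[t(g+h)]$ and $\Delta[g]=[g]\otimes[g]$.

**9.3. The theorems apply to bialgebras without an antipode.** Let $\Gamma$ consist of the finitely supported integer sequences $(g_0,g_1,\dots)$ with $g_0\ge0$, and put $tg=(0,g_0,g_1,\dots)$. The map $[g]\mapsto[-tg]$ is a two-sided convolution inverse of $t$. So $H$ has a bounded antipode.

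However, $t$ is injective and $[(1,0,0,\dots)]$ is not invertible in the ordinary monoid algebra. Hence $H$ has no antipode, even in the weak sense of [LMT].

**9.4. Boundedness is needed in the first part of Theorem A.** Let $\Gamma$ consist of the finitely supported sequences of nonnegative integers, and put $tg=(g_1,g_2,\dots)$. Let $w(g)$ be the least $n$ with $t^ng=0$. Then $K=k$, so $H$ is stably Hopf. With $k[z^{\pm1}]$ as in 9.2, put
$$M=\mathrm{span}\{z^i\otimes[g]:i\ge-w(g)\}\subseteq k[z^{\pm1}]\otimes H.$$
This is a subobject, because $w(t(g+h))\ge w(g)-1$.

The map $t$ is surjective on $M$, since $z^i\otimes[g]$ is the image of $z^{i-1}\otimes[(1,g_0,g_1,\dots)]\in M$. Every subobject is $\Gamma$-graded, and $t$ is injective on each homogeneous component. So $M$ is nondegenerate. But $M^{co}\cong k[z]$ is not regular.

## References

[BD] Yu. Bespalov, B. Drabant, *Hopf (bi-)modules and crossed modules in braided monoidal categories*, J. Pure Appl. Algebra 123 (1998), 105–129.

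[BV] G. Böhm, J. Vercruysse, *BiHom Hopf algebras viewed as Hopf monoids*, arXiv:2003.08819.

[CG] S. Caenepeel, I. Goyvaerts, *Monoidal Hom-Hopf algebras*, Comm. Algebra 39 (2011), 2216–2240. Numbering follows the arXiv version.

[CZ] Y. Chen, L. Zhang, *Hopf-Galois extensions for monoidal Hom-Hopf algebras*, arXiv:1409.5184.

[G] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962), 323–448.

[GMMP] G. Graziani, A. Makhlouf, C. Menini, F. Panaite, *BiHom-associative algebras, BiHom-Lie algebras and BiHom-bialgebras*, SIGMA 11 (2015), 086.

[GZW] S. Guo, X. Zhang, S. Wang, *Relative Hom-Hopf modules and total integrals*, arXiv:1411.7205.

[J] Q. Jin, *Modified induction and a torsion-theoretic equivalence for relative BiHom-Hopf modules*, arXiv:2608.15615.

[LMT] C. Laurent-Gengoux, A. Makhlouf, J. Teles, *Universal algebra of a Hom-Lie algebra and group-like elements*, arXiv:1505.02439.

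[LS] R. G. Larson, M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969), 75–94.

[S] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. 72 (1990), 167–195.

[YL] D. Yan, X. Liu, *BiHom-four-angle Hopf modules and BiHom-Yetter-Drinfel'd modules*, arXiv:2608.04538.
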